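\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\lf}{\mathsf{f}}
\newcommand{\lc}{\mathsf{c}}

\begin{document}

\title{Cuspidal plane models of a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which families of plane curves with nodes and cusps have general moduli. A general curve of genus $g\geq 3$ has a plane model of degree $d$ with nodes and exactly $k$ cusps if and only if $k\leq 3d-2g-6$ and $2k\leq 3d+6g-6$. In genus two there are exactly four exceptions.

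For curves with special moduli, we construct families with the expected number of moduli whenever Pl\"ucker's formulas allow it and $k\leq 3d-c_0\sqrt g$, where $c_0$ is an absolute constant. As an application of the first result, we find all degrees and areas of the superminimal immersions of a general Riemann surface into $\mathbb{CP}^2$ that are not complex curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Severi--Enriques variety} $\Sigma_{g,d,k}$ is the family of irreducible complex plane curves of degree $d$ and geometric genus $g$ whose singularities are $k$ ordinary cusps and
\[
\tfrac12(d-1)(d-2)-g-k
\]
nodes. For $g\geq2$, normalisation defines a map $\Sigma_{g,d,k}\to\M_g$. The \emph{number of moduli} of an irreducible component is the dimension of its image, and the component has \emph{general moduli} if its image is dense.

The nets of degree $d$ on a general curve depend on $\rho=3d-2g-6$ parameters, and a cusp at an unassigned point should cost one of them. The \emph{expected} number of moduli is therefore
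\begin{equation}\label{eq:expected}
3g-3+\min(\rho-k,\,0).
\end{equation}
For $k=0$ this number is attained. When $\rho\geq0$ this is part of Brill--Noether theory, and when $\rho<0$ it is a theorem of Sernesi \cite{Ser}.

Much less is known once cusps are present. Arbarello and Cornalba \cite{AC} proved that general moduli force $k\leq\rho$. In the other direction, Kang's work \cite{Kang} gives general moduli when $d>2g-1+2k$. Galati \cite{Gal} obtained components with the expected number of moduli for $k=1$, for $k\leq3$ when $\rho\geq2k$, and for $k\leq6$ when $\rho\leq0$; her paper also surveys the problem. Related results on linear series with a few movable ramification points are due to Lehman \cite{Leh} and Farkas \cite{Far}. To our knowledge, it has remained open how many cusps a plane model of a general curve can have.

\subsection{Results and Methods}
Our main result answers this question in every genus $g\geq2$.

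\begin{ithm}[\ref{thm:general}]\label{ithm:general}
Let $g\geq2$ and $k\geq0$. The variety $\Sigma_{g,d,k}$ has a component with general moduli if and only if
\[
k\leq 3d-2g-6,\qquad 2k\leq 3d+6g-6,
\]
and $(g,d,k)$ is not one of $(2,4,2)$, $(2,5,5)$, $(2,7,11)$, $(2,8,14)$.
\end{ithm}

The second inequality says that the number of flexes is non-negative. Thus, for $g\geq3$, Pl\"ucker's formulas and the Arbarello--Cornalba bound are the only obstructions.

The same method extends Sernesi's theorem to curves with many cusps. The classical range in which $\Sigma_{g,d,k}$ is known to have its expected dimension is $k<3d$, and we reach the end of this range up to an error of order $\sqrt g$.

\begin{ithm}[\ref{thm:special}]\label{ithm:special}
There is an absolute constant $c_0$ with the following property. If $g\geq2$,
\[
0\leq k\leq 3d-c_0\sqrt g\qquad\text{and}\qquad 2k\leq 3d+6g-6,
\]
then $\Sigma_{g,d,k}$ is non-empty and has a component with the expected number of moduli.
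\end{ithm}

We regard a plane curve and its dual as the two projections of one Legendrian curve in the flag manifold of $\PP^2$. If $e$ is the degree of the dual, then $\rho-k=d+e-4g-4$, so the problem is symmetric in $d$ and $e$ (see \S\ref{sec:equi}). The symmetry turns curves with few cusps into curves with many.

In \S\ref{sec:glue} we use the limit linear series of Eisenbud and Harris \cite{EH} to glue two plane curves, either at ordinary points or by attaching a flex of one to a cusp of the other. Degeneration to chains of elliptic curves is a standard technique in Brill--Noether theory. What we need here are elliptic curves that carry movable cusps of their own, and in \S\ref{sec:elliptic} we show that cubics, bicuspidal quartics, five-cuspidal quintics and their duals provide enough of them. Theorems \ref{ithm:general} and \ref{ithm:special} are proved in \S\ref{sec:proofs}.

The flag manifold is also the twistor space of $\mathbb{CP}^2$, and its Legendrian curves project to superminimal surfaces. Theorem \ref{ithm:general} therefore has the following consequence, in which a line in $\mathbb{CP}^2$ has area $\pi$.

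\begin{ithm}[\ref{thm:super}]
Let $A,D$ be integers. A general Riemann surface of genus $g\geq3$ admits a conformal superminimal immersion into $\mathbb{CP}^2$ of degree $D$ and area $\pi A$, neither holomorphic nor antiholomorphic, if and only if
\[
A\geq4g+4,\qquad A\equiv D \pmod 2,\qquad 3|D|\leq A+4g-4.
\]
\end{ithm}

\section{Geometry of equiclassical families}\label{sec:equi}

\subsection{Pl\"ucker characters}
A \emph{net} on a smooth curve $C$ of genus $g$ is a linear series $g^2_d$. A base-point-free net defines a map $\phi\colon C\to\PP^2$ and a dual map $\phi^*\colon C\to\PP^{2*}$. The degree $e$ of $\phi^*$ is the \emph{class} of $\phi$. If $\phi$ has vanishing sequence $(0,a_1,a_2)$ at a point, then $\phi^*$ has vanishing sequence $(0,a_2-a_1,a_2)$ there. We use the labels
\[
\lo=(0,1,2),\qquad \lf=(0,1,3),\qquad \lc=(0,2,3)
\]
for an ordinary point, a simple flex and an ordinary cusp. Their \emph{weights} are $0$, $1$ and $2$. Duality exchanges $\lf$ and $\lc$.

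Let $k=\sum(a_1-1)$ and $k^*=\sum(a_2-a_1-1)$ be the total ramification of $\phi$ and of $\phi^*$. Pl\"ucker's formulas read
\begin{equation}\label{eq:plucker}
k=2d-e+2g-2,\qquad k^*=2e-d+2g-2.
\end{equation}
Writing $\iota=\rho-k$, we obtain
\begin{equation}\label{eq:ident}
\begin{aligned}
\iota&=d+e-4g-4, &\qquad k+k^*&=8g+\iota,\\
k^*&=3d+6g-6-2k, & 3d-k&=d+e-2g+2.
\end{aligned}
\end{equation}
Let $\V_{g,d,e}$ be the variety of reduced irreducible plane curves of degree $d\geq2$, geometric genus $g$ and class $e$, with arbitrary singularities. Duality is a bijection $\V_{g,d,e}\to\V_{g,e,d}$ which preserves the normalisation. It was used to study the regularity of these varieties by Kulikov and Shustin \cite{KS}.

\subsection{The Legendrian lift}
The flag manifold $\mathbb F\subset\PP^2\times\PP^{2*}$ carries a holomorphic contact form $\theta$ with values in $\mathcal O(1,1)$, and the map $(\phi,\phi^*)\colon C\to\mathbb F$ is Legendrian; see for instance \cite{Bry}. This gives a short proof of the dimension bound that we need.

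\begin{lem}\label{lem:dim}
We have $\dim\V_{g,d,e}\leq\max(g,\ d+e+1-g)$.
\end{lem}

\begin{proof}
Let $B$ be a small neighbourhood of a general point of a component, with its reduced structure. The normalisations form a smooth family $\mathcal C\to B$, and their Legendrian lifts form a holomorphic map $F\colon\mathcal C\to\mathbb F$. The form $F^*\theta$ vanishes on the fibres $C_b$, so it defines linear maps
\[
T_bB\longrightarrow H^0\big(C_b,F^*\mathcal O(1,1)\big).
\]
Suppose that these have a kernel at a general point. Integrating a vector field in the kernel gives a non-constant disc in $B$ over which $F^*\theta=0$. A contact form on a threefold has no integral surfaces, so all curves over this disc have the same image. This is a contradiction.

Hence $\dim B$ is at most the number of sections of a line bundle of degree $d+e$. That number is at most $g$ if the bundle is special, and is $d+e+1-g$ otherwise.
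\end{proof}

In particular we recover the bound of Arbarello and Cornalba.

\begin{cor}\label{cor:nec}
If $g\geq2$ and $\V_{g,d,e}$ dominates $\M_g$, then $\iota\geq0$.
\end{cor}

\begin{proof}
The group $\PGL_3$ acts on the fibres with finite stabilisers, so $\dim\V_{g,d,e}\geq3g+5$. By Lemma \ref{lem:dim}, $d+e\geq4g+4$.
\end{proof}

\subsection{Good characters}
We use the following theorem of Shustin, which improves a result of Diaz and Harris \cite{DH}.

\begin{thm}[{\cite[Theorem 1.1]{Shu}}]\label{thm:shustin}
If $d+e\geq2g+2$, that is, if $k\leq3d-4$, then a general member of every component of $\V_{g,d,e}$ has only nodes and ordinary cusps as singularities.
\end{thm}

A node imposes at most one condition on plane curves of degree $d$, and a cusp at most two. Together with Lemma \ref{lem:dim}, this shows that $\V_{g,d,e}$ has pure dimension $d+e+1-g$ when $d+e\geq2g+2$. In this range duality therefore matches the components of $\V_{g,d,e}$ with those of $\V_{g,e,d}$. Applying Theorem \ref{thm:shustin} on both sides, we see that a general member has only points of types $\lo$, $\lf$ and $\lc$.

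\begin{definition}
A triple $(g,d,e)$ with $g\geq2$ and $d+e\geq2g+2$ is \emph{good} if some component of $\V_{g,d,e}$ has $3g-3+\min(\iota,0)$ moduli.
\end{definition}

No component can have more moduli than this, because $d+e+1-g-8=3g-3+\iota$. Goodness is symmetric in $d$ and $e$. By Theorem \ref{thm:shustin}, a good triple yields a component of $\Sigma_{g,d,k}$ with the expected number of moduli \eqref{eq:expected}.

\section{Gluing nets}\label{sec:glue}

\subsection{Pieces}
Let $(C,p_1,\dots,p_n)$ be a smooth stable pointed curve of genus $g\geq1$. Give each $p_j$ one of the labels $\lo,\lf,\lc$, and let $w$ be the sum of their weights. For fixed $d$ and $k$, let $\G$ be the space of tuples
\[
(C',p_1',\dots,p_n';\ q_1,\dots,q_k;\ V)
\]
of the following kind. The pointed curve $(C',p_j')$ varies in the Kuranishi family of $(C,p_j)$, and the $n+k$ points are distinct. The net $V$ has degree $d$, and its vanishing sequence is at least the given label at each $p_j'$ and at least $\lc$ at each $q_j$. Define the \emph{index}
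\[
\iota=3d-2g-6-k-w .
\]
For $n=0$ this agrees with our earlier notation. The usual determinantal estimate shows that every component of $\G$ has dimension at least $3g-3+n+\iota$.

\begin{definition}
A point of $\G$ is a \emph{piece} if $V$ is base-point-free, has exactly the prescribed vanishing sequences at the $n+k$ points, and defines an immersion elsewhere. A piece is \emph{regular} if, at that point,
\begin{enumerate}
\item $\G$ has dimension $3g-3+n+\iota$, and
\item the fibre of $\G$ over the $n$-pointed curve has dimension $\max(\iota,0)$.
\end{enumerate}
\end{definition}

Being a piece is an open condition in $\G$. If $\iota\geq0$, then (2) implies (1). Note that $k$ counts only the movable cusps $q_j$, and not the marked points labelled $\lc$.

\begin{lem}\label{lem:dictionary}
Let $g\geq2$ and $d+e\geq2g+2$, and define $k$ by \eqref{eq:plucker}. Then $(g,d,e)$ is good if and only if there is a regular piece with invariants $g,d,k$ and no marked points. In that case there is also a regular piece with the same invariants and any number of marked points labelled $\lo$.
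\end{lem}

\begin{proof}
Near a piece whose map is birational, $\G$ is identified, up to finite ambiguity, with an open subset of $\V_{g,d,e}/\PGL_3$. So if $(g,d,e)$ is good, a general member of the corresponding component is a regular piece by Theorem \ref{thm:shustin}. Marking an ordinary point raises the dimension in (1) by one and does not change (2).

Conversely, take a regular piece. Near it, $\G$ has dimension $d+e-g-7$. We claim that the general nearby net defines a birational map. Suppose that the map of a piece has degree $s\geq2$ onto the normalisation of its image. At a ramification point of this cover, all vanishing orders would have a common factor, which does not happen for a piece. So the cover is unramified, and the image lies in $\V_{h,d/s,e/s}$ with $g-1=s(h-1)$. A curve has finitely many unramified covers of degree $s$. By Lemma \ref{lem:dim}, such nets form a family of dimension at most
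\[
\max\Big(h,\ \frac{d+e+1-g}{s}\Big)-8<d+e-g-7 .
\]
This proves the claim. By (1) and (2), the resulting curves in $\V_{g,d,e}$ have at least $3g-3+\min(\iota,0)$ moduli.
\end{proof}

\subsection{Smoothing a node}
We recall what we need from \cite{EH}. Let $X=C_1\cup_pC_2$. A \emph{refined limit net} of degree $d$ on $X$ is a pair of nets of degree $d$ on $C_1$ and $C_2$ whose vanishing sequences $a$ and $b$ at $p$ satisfy $a_j+b_{2-j}=d$.

Mark some smooth points of $X$, prescribe ramification of total weight $W$ at them, and let $B$ be the base of the versal deformation of the pointed curve. By \cite[Theorem 3.3]{EH} there is a space over $B$ which parametrises the nets on the smooth fibres and the refined limit nets on the singular fibres with at least this ramification. Each of its components has dimension at least
\begin{equation}\label{eq:EH}
\dim B+3d-2g-6-W.
\end{equation}

\begin{prop}\label{prop:glue}
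Take two regular pieces with invariants $(g_i,k_i,\iota_i)$, where $\iota_1\iota_2\geq0$. Choose a marked point on each, such that the two labels are either $\lo,\lo$ or $\lf,\lc$. Then there is a regular piece with invariants
\[
g=g_1+g_2,\qquad k=k_1+k_2,\qquad \iota=\iota_1+\iota_2,
\]
whose marked points carry the remaining labels of the two pieces.
\end{prop}

\begin{proof}
Let $V_i$ be the two nets, of degrees $d_i\geq3$, and join the curves at the chosen points to form $X=C_1\cup_pC_2$. The two vanishing sequences at $p$ satisfy $a_j+b_{2-j}=m$, where $m=2$ for the labels $\lo,\lo$ and $m=3$ for the labels $\lf,\lc$. In both cases their weights add up to $3m-6$. Put $d=d_1+d_2-m$. Then
\[
V_1+(d_2-m)p,\qquad V_2+(d_1-m)p
\]
is a refined limit net $\ell$ of degree $d$. Keep the other $n=n_1+n_2-2$ marked points, of total weight $w$, and all $k$ movable cusps. Then $3d-2g-6-k-w=\iota_1+\iota_2=\iota$.

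Apply \eqref{eq:EH} to $X$ with these $n+k$ points, so that $\dim B=3g-3+n+k$ and $W=w+2k$. We obtain a space $\overline\G$ containing $\ell$, all of whose components have dimension at least $3g-3+n+\iota$.

Consider a limit net near $\ell$ on a nodal fibre. By semicontinuity, its vanishing orders at the node are at most those of $\ell$. They still add up to $d$ in pairs, so they equal those of $\ell$. Removing the base points, we see that the nodal locus of $\overline\G$ injects, near $\ell$, into the product $\G_1\times\G_2$. Its dimension is therefore at most
\[
\sum_{i=1}^2(3g_i-3+n_i+\iota_i)=3g-4+n+\iota .
\]
The nodal locus is cut out by one equation. Hence every component of $\overline\G$ through $\ell$ has dimension exactly $3g-3+n+\iota$, and its general point lies over a smooth curve.

In the same way, the fibre over the $n$-pointed curve $X$ has dimension at $\ell$ at most $\max(\iota_1,0)+\max(\iota_2,0)=\max(\iota,0)$. By semicontinuity of fibre dimension, (1) and (2) hold at all points near $\ell$ which lie over smooth curves.

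It remains to see that these points are pieces. The total ramification weight of a net of degree $d$ in genus $g$ is $3(d+2g-2)$. The weight of $\ell$ at the smooth points of $X$ is
\[
3(d_1+2g_1-2)+3(d_2+2g_2-2)-(3m-6)=3(d+2g-2).
\]
So a nearby net has no ramification, and in particular no base point, near the node. Away from the node it is close to $V_1$ or $V_2$, and is thus base-point-free with exactly the prescribed vanishing sequences. The differential of the limiting map vanishes only at the points of type $\lc$, and there to first order. The nearby map therefore has no further critical points.
\end{proof}

\subsection{Releasing a cusp}

\begin{lem}\label{lem:release}
If $(g,d,e)$ is good, with $\iota\geq0$ and $k\geq1$, then $(g,d,e+1)$ is good.
\end{lem}

\begin{proof}
Take a general member of a component with general moduli, and forget the point $q_k$. This gives a point of the space $\G'$ of nets with $k-1$ movable cusps. Every component of $\G'$ has dimension at least $3g-2+\iota$. The nearby nets which keep a $k$th cusp form a family of dimension $3g-3+\iota$ with general moduli. A component of $\G'$ containing this family has general moduli too, and its general member defines a birational map with exactly $k-1$ cusps. By \eqref{eq:plucker} that map has class $e+1$.
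\end{proof}

\section{Elliptic pieces}\label{sec:elliptic}

We denote a piece of genus one by its labels followed by its number of movable cusps. Thus $(\lc,\lf;4)$ has a marked cusp, a marked flex and four further cusps.

\begin{prop}\label{prop:elliptic}
There are regular pieces of genus one and index $0$ of the types
\[
(\lf;0),\qquad (\lc;8),\qquad (\lc,\lc;j)\ \text{ for } j=0,3,6,\qquad (\lc,\lf;j)\ \text{ for } j=1,4,7,
\]
and regular pieces of genus one and index $1$ of the types $(\lc;j)$ for $j=1,4,7$.
\end{prop}

The main point is the following lemma. When $d+e=10$, each component of $\V_{1,d,e}/\PGL_3$ is a surface. If the $j$-invariant is non-constant on it, then the corresponding nets on a general elliptic curve form a one-dimensional family modulo translations.

\begin{lem}\label{lem:moving}
Let $(d,e)$ be $(4,6)$, $(5,5)$ or $(6,4)$. Then $\V_{1,d,e}$ has a component with non-constant $j$-invariant such that, along the one-dimensional family through a general member, the difference of some two cusps is non-constant.
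\end{lem}

\begin{proof}
\emph{Quartics.} On any elliptic curve $E=\mathbb C/\Lambda$, consider the nets
\[
\langle\,1,\ \wp(u-a),\ \wp(u+a)\,\rangle,\qquad a\in E .
\]
For general $a$ such a net has degree $4$. Its map is birational, because the two double covers $\wp(u\mp a)$ have different involutions. The critical points of these covers are disjoint, so the map is ramified only at the poles $u=\pm a$, where it has ordinary cusps. Its class is therefore $6$, and the difference $2a$ of the cusps is non-constant.

\emph{Sextics.} We take the duals of these quartics. Their cusps are the flexes of the quartics, which are the solutions $u=v$ of
\[
\wp'(v-a)\,\wp''(v+a)=\wp''(v-a)\,\wp'(v+a).
\]
The solutions come in pairs $\pm v(a)$, so it suffices to show that no branch $v(a)$ is constant. If one were, the function $\psi=\wp''/\wp'$ would satisfy $\psi(v+a)=\psi(v-a)$ for all $a$. Its residues at $0$ and at $2v$ would then be opposite. This is impossible, because $\psi$ has residue $-3$ at $0$ and residue $1$ at each of its other poles.

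\emph{Quintics.} Five-cuspidal quintics are classical, and go back to del Pezzo. We need a family with varying $j$-invariant. For a general parameter $b$, put
\[
Q(x)=x^2+(3-b)x+\frac{b(3-b)}{3b-1},
\]
and let $E_b$ be the curve $\eta^2=(x-1)(x-b)Q(x)$. The discriminant of $Q$ is $-3(3-b)(b-1)^2/(3b-1)$, so the four branch points are distinct. As $b\to1$ they tend to $1,1,-1,-1$. Hence $j(E_b)$ is non-constant.

Let $y=(x-1)\eta/(x-b)$, so that
\[
y^2=\frac{(x-1)^3Q(x)}{x-b}.
\]
The net $\langle1,x^2,y\rangle$ has double poles at the two points over $x=\infty$ and a simple pole at the point over $x=b$. It has degree $5$, which is prime, so its map is birational. The map is ramified at the following five points:
\begin{itemize}
\item the two points over $x=0$, where $\frac{d}{dx}\log y^2=-3+\frac{3b-1}{b}+\frac1b=0$;
\item the two points over $x=\infty$, where $y^2/x^4=1+O(x^{-2})$;
\item the point over $x=1$, where $x^2-1$ and $y$ vanish to orders $2$ and $3$.
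\end{itemize}
The genus formula allows no more ramification than this. So $k=5$, and these curves lie in a component of $\V_{1,5,5}$ with non-constant $j$-invariant.

By Theorem \ref{thm:shustin}, a general member of this component has five ordinary cusps $q_1,\dots,q_5$. No three of them are collinear, by B\'ezout's theorem. Let $L$ be the hyperplane class. The conic through the five cusps gives
\[
2L\sim2(q_1+\dots+q_5),
\]
so the cusps determine $L$ up to finitely many choices. For $1\leq i<j\leq3$ the line through $q_i$ and $q_j$ gives a section of $L$ vanishing on $2q_i+2q_j$. This section is unique up to scale, and the three sections span the net. Thus the cusps determine the net up to finitely many choices. In a family which is non-constant modulo translations, some difference $q_i-q_j$ must therefore vary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:elliptic}]
In genus one the index is $3d-8-k-w$. Since all our indices are non-negative, we need only check condition (2).

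The only net of degree $3$ with a flex at $p$ is $|3p|$. This gives $(\lf;0)$. Its dual is a sextic with nine cusps, one of them at $p$. A nearby net with these properties has class $3$, so it is again the dual of $|3p|$. This gives $(\lc;8)$.

Now take a general member of one of the components in Lemma \ref{lem:moving}. For $d=4,5,6$ it has respectively $2,5,8$ ordinary cusps and $8,5,2$ simple flexes. Marking one cusp removes the translations and leaves a one-dimensional fibre. This gives the pieces $(\lc;j)$.

Let $q,q'$ be two cusps whose difference is non-constant. Marking both leaves a zero-dimensional fibre, and gives the pieces $(\lc,\lc;j)$. If $v$ is any flex, then one of $v-q$ and $v-q'$ is non-constant. Marking that pair gives the pieces $(\lc,\lf;j)$.
\end{proof}

\section{Families with the expected number of moduli}\label{sec:proofs}

\subsection{General moduli}

\begin{thm}\label{thm:general}
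Let $g\geq2$ and $k\geq0$. The variety $\Sigma_{g,d,k}$ has a component with general moduli if and only if $k\leq3d-2g-6$, $2k\leq3d+6g-6$, and $(g,d,k)$ is not one of $(2,4,2)$, $(2,5,5)$, $(2,7,11)$, $(2,8,14)$.
\end{thm}

\begin{proof}
By \eqref{eq:ident}, the two inequalities say that $\iota\geq0$ and $k^*\geq0$. The first is necessary by Corollary \ref{cor:nec}, and the second by the definition of $k^*$. The total ramification of a birational map is at most $\frac12(d-1)(d-2)-g$, so $\V_{2,4,8}$ and $\V_{2,5,7}$ are empty. By duality, so are $\V_{2,7,5}$ and $\V_{2,8,4}$. These are the four exceptions.

For the converse we show that all other triples with $k,k^*,\iota\geq0$ are good. Since $d+e\geq4g+4$, Lemma \ref{lem:dictionary} applies to them. Note that $g$, $k$ and $\iota$ determine $d$ and $e$.

\emph{Step 1: $g\geq3$ and $\iota=0$.} Here $k\equiv g\pmod3$ and $k+k^*=8g$. By duality we may assume $k\leq4g$. Use Proposition \ref{prop:glue} repeatedly to join $g$ pieces from Proposition \ref{prop:elliptic}, always attaching a flex to a cusp, in one of the patterns
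\begin{gather*}
(\lf;0),\ \underbrace{(\lc,\lf;*),\ \dots,\ (\lc,\lf;*)}_{g-3},\ (\lc,\lc;*),\ (\lf;0),\\
(\lf;0),\ \underbrace{(\lc,\lf;*),\ \dots,\ (\lc,\lf;*)}_{g-2},\ (\lc;8).
\end{gather*}
The result is a regular piece of genus $g$ and index $0$ without marked points. Among the integers $k\equiv g\pmod3$, the first pattern realises all those with $g-3\leq k\leq7g-15$, and the second all those with $g+6\leq k\leq7g-6$. Since $g+6\leq7g-12$, every such $k$ with $g-3\leq k\leq4g$ occurs.

If $k<g-3$, then $k\leq g-6$. By induction on the genus, the invariants $(g-3,k)$ with index $0$ are good. So are the invariants $(3,0)$, by the first pattern. We glue the corresponding pieces at points labelled $\lo$.

\emph{Step 2: $g=2$ and $\iota\leq1$.} If $\iota=0$, then $k\in\{2,5,8,11,14\}$. The only non-exceptional value is $k=8$, which we obtain by gluing $(\lf;0)$ to $(\lc;8)$. If $\iota=1$, then $k\equiv1\pmod 3$ and $k+k^*=17$. By duality we may assume $k\in\{1,4,7\}$, and we glue $(\lf;0)$ to $(\lc;k)$.

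\emph{Step 3: larger index.} We argue by induction on $\iota$, assuming $\iota\geq1$ if $g\geq3$ and $\iota\geq2$ if $g=2$. Since $k+k^*=8g+\iota$, we may assume by duality that $k^*\geq2$. The triple $(g,d,e-1)$ has ramification numbers $k+1$ and $k^*-2$ and index $\iota-1$, so it is good by induction. Lemma \ref{lem:release} shows that $(g,d,e)$ is good.
\end{proof}

\begin{cor}
If $g\geq3$ and $3d\geq2g+6$, the largest number of cusps on a nodal-cuspidal plane model of degree $d$ of a general curve of genus $g$ is
\[
\min\Big(3d-2g-6,\ \Big\lfloor\frac{3d}{2}\Big\rfloor+3g-3\Big).
\]
\end{cor}

\subsection{Special moduli}
Sernesi's theorem \cite{Ser} says that the nodal plane curves of degree $m$ and genus $h$ have the expected number of moduli whenever $2\leq h\leq\frac12(m-1)(m-2)$. In our terms, these triples are good. We use them and their duals as pieces of non-positive index.

\begin{thm}\label{thm:special}
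There is an absolute constant $c_0$ such that, if $g\geq2$, $0\leq k\leq3d-c_0\sqrt g$ and $2k\leq3d+6g-6$, then $\Sigma_{g,d,k}$ has a component with the expected number of moduli.
\end{thm}

\begin{proof}
Take $c_0\geq8$. Then $d+e\geq2g+2$ by \eqref{eq:ident}, and the four exceptions of Theorem \ref{thm:general} are excluded, since they have $3d-k=10$. By that theorem we may assume $\sigma:=-\iota>0$. The hypothesis becomes
\begin{equation}\label{eq:slack}
2g-\sigma\geq c_0\sqrt g-6 .
\end{equation}
In particular $\sigma\leq2g$, and $g$ is large when $c_0$ is large. The hypotheses are invariant under duality, so we may assume $k\leq k^*$. From $k+k^*=8g-\sigma$ we get $k\leq4g$ and $k^*\geq3g$. The implied constants below are absolute and do not depend on $c_0$. We choose up to three good triples.

\emph{A dual curve.} The dual of a general smooth plane curve of degree $n\geq4$ has genus $\frac12(n-1)(n-2)$, has $3n(n-2)$ cusps, and has index $-(n-2)(n-4)$. If $k\geq24$, take the largest $n\geq4$ for which
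\[
k'=k-3n(n-2)\qquad\text{and}\qquad\sigma'=\sigma-(n-2)(n-4)
\]
are both non-negative, and put $g'=g-\frac12(n-1)(n-2)$. Then $n=O(\sqrt g)$, and by maximality either $k'<6n-3$ or $\sigma'<2n-5$. Moreover,
\[
2g'-\sigma'=2g-\sigma-3(n-2),\qquad 8g'-k'=8g-k-(n-2)(n-4)\geq k^*.
\]
If $k<24$, omit this curve and put $(g',k',\sigma')=(g,k,\sigma)$. In either case one of $k'$ and $\sigma'$ is $O(\sqrt g)$, and
\begin{equation}\label{eq:rest}
2g'-\sigma'\geq2g-\sigma-O(\sqrt g),\qquad 8g'-k'\geq3g .
\end{equation}

\emph{A general curve.} Let $g_0\geq3$ be the least integer with $8g_0\geq k'$ and $g_0\equiv k'\pmod3$. Then $g_0\leq k'/8+5$. By Theorem \ref{thm:general}, the triple of genus $g_0$ with $k'$ cusps and index $0$ is good.

\emph{A nodal curve.} Put $h=g'-g_0$, so that
\[
2h-\sigma'\geq2g'-\sigma'-\tfrac14k'-10 .
\]
If $k'=O(\sqrt g)$, the right side is at least $(c_0-O(1))\sqrt g$ by \eqref{eq:slack} and \eqref{eq:rest}. If $\sigma'=O(\sqrt g)$, it is at least $\frac34g-O(\sqrt g)$ by \eqref{eq:rest}. Thus $2h-\sigma'\geq5\sqrt g$ in both cases, provided that $c_0$ is large enough.

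The congruence $\sigma\equiv2g+k\pmod3$ holds for every triple. Hence $\sigma'\equiv2g'+k'\equiv2h$, and $m=\frac13(2h-\sigma'+6)$ is an integer. We have $h\geq2$ and
\[
\tfrac12(m-1)(m-2)\geq\tfrac12\big(\tfrac53\sqrt g\big)^2\geq h .
\]
By Sernesi's theorem the nodal curves of degree $m$ and genus $h$ give a good triple, of index $-\sigma'$.

The chosen triples all have non-positive index. Their genera add up to $g$, their numbers of cusps to $k$, and their indices to $-\sigma$. We glue the corresponding pieces at points labelled $\lo$ by Proposition \ref{prop:glue}. By Lemma \ref{lem:dictionary}, $(g,d,e)$ is good.
\end{proof}

\begin{remark}
The varieties $\Sigma_{g,d,k}$ can be reducible. Theorems \ref{thm:general} and \ref{thm:special} produce one component with the expected number of moduli, and make no claim about the others.
\end{remark}

\subsection{Superminimal surfaces}
Give $\mathbb{CP}^2$ the Fubini--Study metric in which a line has area $\pi$. We recall the description, due to Eells and Wood \cite{EW}, of the superminimal (complex isotropic) harmonic maps $C\to\mathbb{CP}^2$ which are neither holomorphic nor antiholomorphic. They correspond to the non-degenerate holomorphic maps $\phi\colon C\to\PP^2$: the harmonic map sends $z$ to the point of the tangent line $\phi^*(z)$ orthogonal to $\phi(z)$. Its degree is $e-d$, and its induced metric is the sum of those of $\phi$ and $\phi^*$. In particular its area is $\pi(d+e)$, and it is an immersion exactly when $\phi$ and $\phi^*$ have no common critical point.

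\begin{thm}\label{thm:super}
A general Riemann surface of genus $g\geq3$ admits a conformal superminimal immersion into $\mathbb{CP}^2$ of degree $D$ and area $\pi A$, neither holomorphic nor antiholomorphic, if and only if $A\geq4g+4$, $A\equiv D\pmod2$ and $3|D|\leq A+4g-4$.
\end{thm}

\begin{proof}
Put $d=\frac12(A-D)$ and $e=\frac12(A+D)$. The three conditions say that $\iota\geq0$, that $d$ and $e$ are integers, and that $k,k^*\geq0$.

If they hold, Theorem \ref{thm:general} gives a map $\phi$ of degree $d$ and class $e$ whose only critical points are ordinary cusps. The dual map is unramified at these points, so the harmonic map is an immersion.

Conversely, suppose that the harmonic map is an immersion. Then $\phi$ is an unramified cover of the normalisation of its image. A general curve is not an unramified cover of a curve of smaller genus, by a count of moduli. So $\phi$ is birational, and the conditions follow from \eqref{eq:plucker} and Corollary \ref{cor:nec}.
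\end{proof}

\end{document}
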